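\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Generic reals, theories, and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universe whose theory cannot be changed by adding a real has exactly the consistency strength of a Woodin cardinal. Hechler forcing changes the theory unless there is an inner model with a measurable cardinal.
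\end{abstract}

\maketitle

\section{Introduction}

Can a generic real be added without changing the truth of any sentence? What does it cost to arrange this? For Cohen forcing it costs nothing, since adding two Cohen reals is the same as adding one.

Dominating reals behave differently. Robinson \cite{Robinson} proved that every definable cone homogeneous forcing that adds a dominating real changes the \emph{ordinal} theory, that is, the truth of some statement with ordinal parameters. Hechler forcing is the main example. The parameters cannot be dropped in general. From a Woodin cardinal with an inaccessible above it, Woodin obtained a transitive model that has the same theory as each of its generic extensions by a real (see \cite{FWW} and \cite{GM}).

Are the large cardinals needed? The closest earlier work is that of Golshani and Mitchell \cite{GM}, on a question of Hamkins and L\"owe (compare \cite{HL}). Using a theorem of Welch, they show that a theory which survives every collapse $\Col(\omega,\kappa)$ requires cardinals somewhat stronger than $o(\kappa)=\kappa^{++}$. This is far below a Woodin cardinal, and we know of no better lower bound for Woodin's model. We close this gap.

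\begin{Theorem}\label{one}
There is a sentence $\varphi$ with the following property. If there is no inner model with a Woodin cardinal, then each of $\varphi$ and $\neg\varphi$ is forced by a proper forcing whose generic object is a real, and also by a $\sigma$-closed forcing whose generic object is a subset of $\omega_1$.
\end{Theorem}

\begin{Theorem}\label{two}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a Woodin cardinal.
\item Every forcing whose generic object is a real preserves the theory.
\item Every proper forcing whose generic object is a real preserves the theory.
\end{enumerate}
Moreover, (2) implies $\Delta^1_2$-determinacy outright.
\end{Theorem}

Question 5.1 of \cite{Robinson} asks whether some forcing whose generic object is a subset of $\omega_1$ must change the theory. By Theorem \ref{one}, the answer is yes if there is no inner model with a Woodin cardinal.

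Question 5.2 of \cite{Robinson}, with the remark after it, asks for assumptions under which Hechler forcing by itself must change the theory. We show that the ordinal parameters in Robinson's theorem can be removed unless there are large cardinals.

\begin{Theorem}\label{three}
Suppose there is no inner model with a measurable cardinal. Then every definable cone homogeneous forcing that adds a dominating real changes the theory.
\end{Theorem}

This applies to Hechler, Laver and Mathias forcing. For the class as a whole, the hypothesis is optimal.

\begin{Theorem}\label{four}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a measurable cardinal.
\item $\Col(\omega,\omega_1)$ adds a dominating real and preserves the theory.
\end{enumerate}
\end{Theorem}

In these statements ``definable'' means definable without parameters, and ``theory'' allows natural numbers as parameters (Definition \ref{theory}). The latter makes no difference in an $\omega$-model. So if $M$ is a transitive model of ZFC that has no inner model with a measurable cardinal, and $d$ is Hechler-generic over $M$, then some sentence is true in $M$ and false in $M[d]$.

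Several ideas come from earlier work. The upper bound in Theorem \ref{two} is Woodin's argument, with Reflection in place of the inaccessible. Clubs are shot through sets taken from the core model in \cite{FWW}, and almost disjoint coding is combined with weak covering in \cite{Schindler}. For the older connection between determinacy and the theory of $L[x]$ on a cone, see \cite{KS} and \cite{KW}. The least-counterexample method of Lemma \ref{shift} is modelled on the lower bound in \cite{GM}, and the model for Theorem \ref{four} is a Prikry analogue of the Radin model there.

Section 2 collects definitions and known results. Section 3 proves a general theorem about forcing invariant inner models and derives Theorems \ref{one} and \ref{two} from it. Section 4 proves Theorems \ref{three} and \ref{four}. Section 5 lists what remains open.

\section{Preliminaries}

We work in ZFC, and all forcings are sets. Unexplained notation is as in \cite{Jech}.

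\begin{Definition}\label{theory}
A forcing $\PP$ {\normalfont preserves the theory} if for each formula $\psi(v)$ and each $n\in\omega$, $\psi(n)$ implies $1_\PP\Vdash\psi(\check n)$. Otherwise $\PP$ {\normalfont changes the theory}. Letting $n$ range over all ordinals gives the corresponding notions for the {\normalfont ordinal theory}.
\end{Definition}

Preservation is thus a scheme. The lower bound in Section 3 uses only sentences, so Theorem \ref{two} also holds if natural number parameters are disallowed.

\begin{Definition}
The {\normalfont generic object of $\PP$ is a subset of $\kappa$} if $\PP$ forces that $V[\dot G]=V[A]$ for some $A\subseteq\kappa$. Here $V[\dot G]=V[A]$ means that $\dot G\in L[a,A]$ for some set of ordinals $a\in V$. When $\kappa=\omega$ we say that the generic object is a {\normalfont real}.
\end{Definition}

\begin{Definition}
$\PP$ is {\normalfont cone homogeneous} if any two conditions have extensions $p$ and $q$ such that $\PP$ below $p$ is isomorphic to $\PP$ below $q$.
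\end{Definition}

If $\PP$ is cone homogeneous, then $1_\PP$ decides every statement whose parameters are check names.

A \emph{definable} forcing $\PP$ is one given by a formula without parameters. We reinterpret the formula in each model, taking the trivial forcing wherever it fails to define a forcing. As in \cite[Section 4]{Robinson}, $\PP^0$ is trivial and $\PP^{n+1}:=\PP^n*\dot\PP$, where $\dot\PP$ is a canonical name for the reinterpretation. This is a definition uniform in $n\in\omega$. By associativity, $\PP^{n+1}$ is equivalent to $\PP$ followed by the $\PP^n$ of the extension.

Corollary \ref{dominating} uses Robinson's theorem \cite[Theorem 1.3]{Robinson}.

\begin{Fact}\label{robinson}
If $\PP$ is definable, is cone homogeneous, and adds a dominating real, then $\PP$ changes the ordinal theory.
\end{Fact}

\begin{Definition}
An {\normalfont invariant inner model} is an inner model $N$ of ZFC together with a well-order $<_N$ of $N$, both given by parameter-free formulas that define the same two classes in every generic extension.
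\end{Definition}

The next result is contained in Theorem 1.1 of Jensen and Steel \cite{JensenSteel}. The well-order is the order of constructibility of the extender model $K$.

\begin{Fact}\label{K}
There are fixed formulas such that, if there is no inner model with a Woodin cardinal, they define an invariant inner model $K$ with $(\nu^+)^K=\nu^+$ for every singular cardinal $\nu$.
\end{Fact}

Corollary \ref{equi} uses the following theorem of Woodin. See \cite{Neeman}, and also its use in \cite{FWW}.

\begin{Fact}\label{woodin}
If $\delta$ is a Woodin cardinal, then $\Col(\omega,\delta)$ forces (lightface) $\Delta^1_2$-determinacy.
\end{Fact}

Theorem \ref{general} uses two classical forcings. The first is due to Jensen and Solovay \cite{JensenSolovay}. For the second, see \cite{AS}. We recall both constructions. Throughout,
\[
E:=\{\alpha<\omega_2:\cf(\alpha)=\omega_1\}.
\]

\begin{Fact}\label{coding}
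Let $\kappa\in\{\omega,\omega_1\}$ satisfy $2^{<\kappa}=\kappa$. Suppose that $V=W[A]$, where $A\subseteq\kappa^+$ and $W$ is an inner model of ZFC with the same $\kappa$ and $\kappa^+$. Then some ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing over $V$ yields an extension of the form $W[B]$ with $B\subseteq\kappa$.
\end{Fact}

\begin{proof}
In $W$, fix unbounded sets $a_\alpha\subseteq\kappa$, for $\alpha<\kappa^+$, whose pairwise intersections are bounded. A condition is a pair $(t,F)$ with $t\in 2^{<\kappa}$ and $F\in[A]^{<\kappa}$. Put $(t',F')\le(t,F)$ if $t'\supseteq t$, $F'\supseteq F$, and $t'(\beta)=0$ whenever $\alpha\in F$ and $\beta\in a_\alpha\cap(\dom(t')\setminus\dom(t))$. This forcing is ${<}\kappa$-closed. It is $\kappa^+$-c.c., because conditions with the same first coordinate are compatible.

The first coordinates of a generic filter form the characteristic function of a set $B\subseteq\kappa$. By density, $\alpha\in A$ if and only if $B\cap a_\alpha$ is bounded. The filter consists of the conditions $(t,F)$ such that $t$ is an initial segment of this characteristic function and $B\cap a_\alpha\subseteq\dom(t)$ for all $\alpha\in F$. So $A$ and the filter both lie in $W[B]$.
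\end{proof}

\begin{Fact}\label{club}
Assume CH, and let $T\subseteq E$ be stationary. Then some $\sigma$-closed forcing has a club $C\subseteq\omega_2$ disjoint from $E\setminus T$ as its generic object, adds no $\omega_1$-sequences of ordinals, and preserves every stationary subset of $T$.
\end{Fact}

\begin{proof}
Force with the closed bounded subsets of $\omega_2$ that are disjoint from $E\setminus T$, ordered by end-extension. This is $\sigma$-closed, since ordinals of cofinality $\omega$ may always be added.

Let $S\subseteq T$ be stationary, let $p$ be a condition, let $\dot f$ name an $\omega_1$-sequence of ordinals, and let $\dot D$ name a club. By CH, there is a countably closed elementary submodel $M$ of a large $H(\chi)$, of size $\aleph_1$ and containing these objects, with $\delta:=M\cap\omega_2\in S$. Starting from $p$, build a descending $\omega_1$-sequence of conditions in $M$ that meets every dense open set in $M$. Its union together with $\delta$ is a condition. This condition decides $\dot f$ and forces $\delta\in\dot D$.
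\end{proof}

\section{Adding reals below a Woodin cardinal}

We first find a sentence whose truth can be controlled whenever some invariant inner model is close to $V$ at one successor cardinal. Then we apply this to $K$.

\begin{Theorem}\label{general}
Let $N$ be an invariant inner model. Suppose $\nu$ is an infinite cardinal such that $\nu^{\aleph_0}=\nu$ and $\nu^+$ is not inaccessible in $N$. Then there is a sentence $\varphi$, depending only on the formulas that define $N$ and $<_N$, such that each of $\varphi$ and $\neg\varphi$ is forced both by
\begin{enumerate}
\item a $\sigma$-closed forcing whose generic object is a subset of $\omega_1$, and by
\item a proper forcing whose generic object is a real.
\end{enumerate}
\end{Theorem}

\begin{proof}
We begin by defining $\varphi$. Work in any generic extension whose $\omega_2$ is not inaccessible in $N$. Since $\omega_2$ is regular in $N$, there is a least $\eta<\omega_2$ such that $N$ contains an injective $\omega_2$-sequence of subsets of $\eta$. Let $\langle b_\alpha:\alpha<\omega_2\rangle$ be the $<_N$-least such sequence. For $\xi<\eta$, put
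\[
Y_\xi^0:=\{\alpha<\omega_2:\xi\notin b_\alpha\},\qquad Y_\xi^1:=\{\alpha<\omega_2:\xi\in b_\alpha\}.
\]
Say that $\xi$ \emph{splits} $S\subseteq\omega_2$ if $S\cap Y_\xi^0$ and $S\cap Y_\xi^1$ are both stationary.

Every stationary $S$ is split by some $\xi<\eta$. Otherwise, for each $\xi$ there is a club $C_\xi$ such that $S\cap C_\xi$ is contained in $Y_\xi^0$ or in $Y_\xi^1$. As $|\eta|\le\aleph_1$, the set $S\cap\bigcap_{\xi<\eta}C_\xi$ is stationary. But $\alpha\mapsto b_\alpha$ is constant on this set, contradicting injectivity.

For stationary $S$, let $\xi(S)$ be the least ordinal that splits $S$, and let $S^i:=S\cap Y^i_{\xi(S)}$ for $i<2$. If $R\subseteq S$ is stationary, then $\xi(R)\ge\xi(S)$. Since $\xi(S)$ does not split $S^i$, it follows that $\xi(S^i)>\xi(S)$. Let $\varphi$ be the sentence
\[
\text{``$\omega_2$ is not inaccessible in $N$, and $\xi(E^0)<\xi(E^1)$.''}
\]

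\begin{Claim}
If $\omega_2$ is not inaccessible in $N$, then for each $i<2$ there is a stationary $T\subseteq E$ with $\xi(T^i)<\xi(T^{1-i})$.
\end{Claim}

\noindent\textit{Proof of Claim.} For stationary $S$, let
\[
\delta(S):=\sup\{\xi(R):R\subseteq S\text{ is stationary}\}.
\]
This supremum is not attained, because $\xi(R^0)>\xi(R)$. Choose a stationary $S\subseteq E$ with $\delta(S)$ as small as possible. Passing to a stationary subset cannot increase $\delta$, so $\delta(S^0)=\delta(S)=\delta(S^1)$.

Now $\xi(S^i)<\delta(S^i)=\delta(S^{1-i})$. So there is a stationary $R\subseteq S^{1-i}$ with $\xi(R)>\xi(S^i)$. Let $T:=S^i\cup R$. We have $\xi(T)\ge\xi(S)$ because $T\subseteq S$, and $\xi(S)$ splits $T$. Hence $\xi(T)=\xi(S)$, $T^i=S^i$ and $T^{1-i}=R$. \hfill\qedsymbol

\medskip
Fix $i<2$. We pass through four extensions, which will make $\varphi$ true if $i=0$ and false if $i=1$.

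\medskip
\noindent\emph{Step 1.} Let $V_1$ be an extension of $V$ by $\Col(\omega_1,\nu)$. This forcing is $\sigma$-closed and has size $\nu^{\aleph_0}=\nu$. So $V_1$ satisfies CH and $\omega_2^{V_1}=(\nu^+)^V$, which is not inaccessible in $N$. The generic surjection $f:\omega_1\to\nu$ is recovered from the relation $\{(\alpha,\beta):f(\alpha)\le f(\beta)\}$. Thus $V_1=V[A]$ for some $A\subseteq\omega_1$. In $V_1$, choose $T$ for $i$ as in the Claim.

\medskip
\noindent\emph{Step 2.} Let $V_2=V_1[C]$ be the extension given by Fact \ref{club} for $T$. It satisfies CH and has the same $\omega_1$ and $\omega_2$ as $V_1$.

\medskip
\noindent\emph{Step 3.} Apply Fact \ref{coding} in $V_2$, with $\kappa=\omega_1$ and $W=V_1$. We get a $\sigma$-closed, $\aleph_2$-c.c.\ extension $V_3$ of $V_2$ of the form $V_1[B]=V[A,B]$, where $B\subseteq\omega_1$.

\medskip
\noindent\emph{Step 4.} Code the pair $(A,B)$ as one subset of $\omega_1$, and apply Fact \ref{coding} in $V_3$, with $\kappa=\omega$ and $W=V$. We get a c.c.c.\ extension $V_4$ of $V_3$ of the form $V[r]$, where $r$ is a real.

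\medskip
The forcing leading from $V$ to $V_3$ is $\sigma$-closed, and its generic object is a subset of $\omega_1$. The forcing leading from $V$ to $V_4$ is $\sigma$-closed followed by c.c.c., hence proper, and its generic object is a real. It remains to evaluate $\varphi$.

Let $V^*$ be $V_3$ or $V_4$. Then $V^*$ and $V_1$ have the same $\omega_1$, $\omega_2$ and $E$. By invariance of $N$, they also have the same $\eta$ and the same sets $Y_\xi^j$. For every $Y\subseteq\omega_2$ in $V_1$,
\begin{equation}\label{transfer}
E\cap Y\text{ is stationary in }V^*\iff T\cap Y\text{ is stationary in }V_1.
\end{equation}
Indeed, if $T\cap Y$ is stationary in $V_1$, then it stays stationary in Step 2 by Fact \ref{club}, and afterwards by the $\aleph_2$-c.c. If a club $D\in V_1$ misses $T\cap Y$, then $C\cap D$ misses $E\cap Y$.

Applying \eqref{transfer} to the sets $Y_\xi^j$ shows that $\xi(E)$, computed in $V^*$, equals $\xi(T)$, computed in $V_1$. Call this ordinal $\zeta$. Applying \eqref{transfer} to the sets $Y_\zeta^j\cap Y_\xi^k$ then shows, for each $j<2$, that $\xi(E^j)$ in $V^*$ equals $\xi(T^j)$ in $V_1$. So $V^*$ satisfies $\xi(E^i)<\xi(E^{1-i})$, as required.
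\end{proof}

\begin{Corollary}\label{switch}
Theorem \ref{one} holds.
\end{Corollary}

\begin{proof}
Let $N:=K$ and $\nu:=\beth_{\omega_1}$. Since $\nu$ is a strong limit cardinal of uncountable cofinality, $\nu^{\aleph_0}=\nu$. By Fact \ref{K}, $\nu^+$ is a successor cardinal in $K$. Now apply Theorem \ref{general}.
\end{proof}

\begin{Corollary}\label{equi}
Theorem \ref{two} holds.
\end{Corollary}

\begin{proof}
Clearly (2) implies (3). By Corollary \ref{switch}, (3) implies that there is an inner model with a Woodin cardinal.

Next we derive $\Delta^1_2$-determinacy from (2). Let $M$ be an inner model with a Woodin cardinal $\delta$, and let $g\subseteq\Col(\omega,\delta)$ be generic over $V$. By Fact \ref{woodin}, $M[g]$ satisfies $\Delta^1_2$-determinacy. Suppose two $\Sigma^1_2$ formulas define complementary sets in $V[g]$. By Shoenfield absoluteness they do so in $M[g]$, so one player has a winning strategy there. That a given strategy wins this game is a $\Pi^1_2$ statement, so the strategy also wins in $V[g]$. Thus $V[g]$ satisfies $\Delta^1_2$-determinacy. Since $g$ is coded by a real, (2) transfers this sentence to $V$.

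Finally we show that the consistency of (1) implies that of (2). By Fact \ref{woodin} and compactness, it suffices to assume $\Delta^1_2$-determinacy and to find a model of any given finite part of ZFC + (2). Let $\psi_0,\dots,\psi_k$ be the formulas in the given instances of (2).

Let $\mathrm{ZFC}_m$ be ZFC with Separation and Collection restricted to $\Sigma_m$ formulas. Take $m\ge2$ so large that $\mathrm{ZFC}_m$ proves the given axioms of ZFC and the instances of the forcing theorem used below. We use two standard closure properties of transitive models of $\mathrm{ZFC}_m$. Their set-generic extensions satisfy $\mathrm{ZFC}_m$, and so does their $L[z]$, for each of their reals $z$.

For each real $x$, Reflection gives a least ordinal $\alpha(x)$ such that $M_x:=L_{\alpha(x)}[x]$ satisfies $\mathrm{ZFC}_m$. This ordinal is countable. The second closure property gives $\alpha(x)\le\alpha(x\oplus y)$ for all $y$.

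For $j\le k$ and $n\in\omega$, the set $\{x:M_x\models\psi_j(n)\}$ is Turing invariant. It is $\Delta^1_2$, because both it and its complement are defined by asserting that there is a real coding $M_x$ with the appropriate truth value. By Martin's cone argument, the set contains or is disjoint from a Turing cone. Choose $x$ above the bases of these countably many cones.

Suppose $M_x$ satisfies that the generic object of $\PP$ is a real. Let $G\subseteq\PP$ be generic over $M_x$. Such filters exist through every condition, since $M_x$ is countable. Then $M_x[G]$ satisfies $\mathrm{ZFC}_m$ and equals $L_{\alpha(x)}[x\oplus y]$ for some real $y$. Hence $\alpha(x\oplus y)=\alpha(x)$ and $M_x[G]=M_{x\oplus y}$. By the choice of $x$, the models $M_x$ and $M_x[G]$ agree on every $\psi_j(n)$. So $M_x$ satisfies the given instances of (2).
\end{proof}

\section{Hechler forcing and measurable cardinals}

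Suppose a definable cone homogeneous forcing changes the ordinal theory. Iterating it produces a definable $\omega$-sequence of ordinals, and forcing once deletes the first term of that sequence. We will see that a theory can survive this deletion only if there is an inner model with a measurable cardinal.

For an $\omega$-sequence $s$, let $s^{(m)}$ be the sequence $n\mapsto s(m+n)$. If $s$ is a strictly increasing sequence of ordinals, let
\[
\HH(s):=H(\theta)^{L[s]},\qquad\text{where }\theta:=\bigl((2^{|\sup s|})^+\bigr)^{L[s]}.
\]
Note that $\HH(s^{(m)})=\HH(s)$ for every $m$.

\begin{Lemma}\label{shift}
Let $s$ be a strictly increasing $\omega$-sequence of ordinals, and let $\HH:=\HH(s)$. Suppose that $(\HH,\in,s)$ and $(\HH,\in,s^{(1)})$ are elementarily equivalent. Then there is an inner model with a measurable cardinal.
\end{Lemma}

\begin{proof}
Each $s^{(n)}$ is definable from $s$, and the same definition applied to $s^{(1)}$ gives $s^{(n+1)}$. So all the structures $(\HH,\in,s^{(n)})$ are elementarily equivalent. We refer to this as \emph{shifting}.

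Call a formula $\tau$ a \emph{term} if it defines an ordinal in $(\HH,\in,s)$. By shifting, a term defines an ordinal $\tau_n$ in each $(\HH,\in,s^{(n)})$. The term defining $s(0)$ takes different values at $n=0$ and $n=1$. Among all terms $\tau$ with $\tau_0\ne\tau_1$, choose one with $\tau_0$ least, and put $\kappa_n:=\tau_n$. The sequence $\langle\kappa_n:n\in\omega\rangle$ is definable over $\HH$ from $s$, and the same definition applied to $s^{(m)}$ gives its $m$th tail.

If $\kappa_0>\kappa_1$, then shifting gives an infinite descending sequence of ordinals. So $\kappa_0<\kappa_1$, and by shifting the whole sequence is strictly increasing. Natural numbers are definable without $s$, so $\kappa_0\ge\omega$. By minimality $\kappa_0\le s(0)$, so by shifting $\kappa_n\le s(n)$ for all $n$. Let $\lambda:=\sup_n\kappa_n\le\sup s$, and let
\[
F:=\{X\in\mathcal P(\lambda)\cap L[s]:\kappa_n\in X\text{ for all but finitely many }n\}.
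\]
Then $\lambda,F\in\HH$. Both are definable over $\HH$ from $s$, by definitions that give the same result from every $s^{(m)}$.

\begin{Claim}
Let $f:\lambda\to\lambda$ belong to $L[F]$, and suppose $f(\kappa_n)<\kappa_n$ for infinitely many $n$. Then $\langle f(\kappa_n):n\in\omega\rangle$ is eventually constant.
\end{Claim}

\noindent\textit{Proof of Claim.} Suppose not, and let $f$ be the least counterexample in the canonical well-order of $L[F]$. Every function from $\lambda$ to $\lambda$ in $L[F]$ lies in $L_\theta[F]$, where $\theta$ is the height of $\HH$. To see this, collapse a hull of size $|\lambda|$ that contains the function and includes $\lambda+1$. The collapse fixes the subsets of $\lambda$ in the hull, so it is a level of $L[F]$.

Thus $f$ is definable over $\HH$ from $s$. Being a counterexample depends only on $F$ and on a tail of $\langle\kappa_n\rangle$, so the definition gives the same $f$ from every $s^{(m)}$. Hence there is a term $\sigma$ with $\sigma_n=f(\kappa_n)$ for all $n$.

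For some $n$ we have $\sigma_n<\tau_n$. By shifting, $\sigma_0<\tau_0$. By the minimality of $\tau_0$, it follows that $\sigma_0=\sigma_1$. Shifting again gives $\sigma_n=\sigma_{n+1}$ for all $n$. So $f$ is not a counterexample. \hfill\qedsymbol

\medskip
Let $U:=F\cap L[F]$, which belongs to $L[F]$. Applying the Claim to characteristic functions shows that $U$ is an ultrafilter on $\lambda$ in $L[F]$. It contains no bounded set.

Suppose $\gamma<\lambda$ and $\langle X_\beta:\beta<\gamma\rangle\in L[F]$ is a sequence of members of $U$. Let $f(\alpha)$ be the least $\beta$ with $\alpha\notin X_\beta$, or $\gamma$ if there is no such $\beta$. For large $n$ we have $f(\kappa_n)\le\gamma<\kappa_n$, so by the Claim $f(\kappa_n)$ is eventually constant. The constant value cannot be some $\beta<\gamma$, because $X_\beta\in F$. Therefore $\bigcap_{\beta<\gamma}X_\beta\in U$.

So in $L[F]$, the ultrafilter $U$ is $\lambda$-complete and contains no bounded set. In particular $\lambda$ is regular there. Since $\lambda>\omega$, it is measurable in $L[F]$.
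\end{proof}

\begin{Theorem}\label{ordinaltotheory}
Let $\PP$ be a definable cone homogeneous forcing that changes the ordinal theory but preserves the theory. Then there is an inner model with a measurable cardinal.
\end{Theorem}

\begin{proof}
Fix a formula $\psi(v)$ whose truth value at some ordinal is changed by $\PP$. For $n\in\omega$, consider the class
\[
Z_n:=\{\alpha\in ON:1_{\PP^n}\Vdash\psi(\check\alpha)\},
\]
which is definable uniformly in $n$. Let $G$ be $\PP$-generic over $V$.

Since $\PP^{n+1}$ is equivalent to $\PP$ followed by the $\PP^n$ of the extension, $\alpha\in Z_{n+1}$ holds if and only if $1_\PP$ forces ``$\check\alpha\in Z_{\check n}$''. By cone homogeneity, $1_\PP$ decides this statement. Hence
\begin{equation}\label{Z}
Z_n^{V[G]}=Z_{n+1}^V\quad\text{for all }n\in\omega.
\end{equation}

By the choice of $\psi$, we have $Z_0\ne Z_1$. If $Z_n\ne Z_{n+1}$ holds in $V$, then it holds in $V[G]$, because $\PP$ preserves the theory. By \eqref{Z}, this says that $Z_{n+1}\ne Z_{n+2}$ in $V$. So by induction we may define, for every $n$,
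\[
s(n):=\min(Z_n\mathbin{\triangle}Z_{n+1}).
\]
By \eqref{Z}, the same definition in $V[G]$ gives $s^{(1)}$.

Suppose $s(0)=s(1)$. The sentence ``$s(0)\in Z_0$'' holds in $V$ if and only if $s(0)\in Z_0^V$. It holds in $V[G]$ if and only if $s(0)=s(1)\in Z_1^V$. Exactly one of these is true, contradicting the preservation of the theory. So $s(0)\ne s(1)$.

The statement ``$s(n)<s(n+1)$'' holds in $V[G]$ exactly when $s(n+1)<s(n+2)$ holds in $V$, and likewise for $>$. Since $\PP$ preserves the theory, $s$ is strictly increasing or strictly decreasing. The latter is impossible.

Finally, consider the formula ``$k$ codes a sentence true in $(\HH(s),\in,s)$'', with $s$ replaced by its definition. In $V[G]$ this formula describes the theory of $(\HH(s),\in,s^{(1)})$. It has the same solutions $k\in\omega$ in $V$ and in $V[G]$. So Lemma \ref{shift} applies.
\end{proof}

\begin{Corollary}\label{dominating}
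Theorem \ref{three} holds.
\end{Corollary}

\begin{proof}
Combine Fact \ref{robinson} with Theorem \ref{ordinaltotheory}.
\end{proof}

We now show that one measurable cardinal cannot be improved in these results.

\begin{proof}[Proof of Theorem \ref{four}]
The forcing $\Col(\omega,\omega_1)$ is definable and cone homogeneous. So (2) gives an inner model with a measurable cardinal, by Corollary \ref{dominating}.

Conversely, let $U$ be a normal measure on $\lambda$, and fix finitely many formulas $\psi_0,\dots,\psi_k$. By compactness, it suffices to find a generic extension satisfying CH in which $\Col(\omega,\omega_1)$ preserves every $\psi_j(n)$. Under CH this forcing makes the old reals countable, so it adds a dominating real.

For a strictly increasing $\omega$-sequence $s$ of inaccessible cardinals, let
\[
\QQ(s):=\Col(\omega,s(0))\times\prod_{n\in\omega}\Col(s(n)^+,s(n+1)),
\]
where the product has full support. This forcing is weakly homogeneous, so its trivial condition decides each $\psi_j(n)$.

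We use the basic facts on Prikry forcing from \cite[Chapter 21]{Jech}. Let $\dot s$ name the Prikry sequence for $U$. By the Prikry property and the countable completeness of $U$, there is a set $A\in U$ of inaccessible cardinals such that $(\emptyset,A)$ decides all the statements
\[
\text{``$\QQ(\dot s)$ forces $\psi_j(\check n)$''}\qquad(j\le k,\ n\in\omega).
\]
Let $s$ be Prikry generic below $(\emptyset,A)$. No bounded subsets of $\lambda$ are added, so each $s(n)$ is inaccessible in $V[s]$. By Mathias's criterion, $s^{(1)}$ is also Prikry generic below $(\emptyset,A)$. Moreover $V[s^{(1)}]=V[s]$. Hence, over $V[s]$, the forcings $\QQ(s)$ and $\QQ(s^{(1)})$ give the same truth value to each $\psi_j(n)$.

Let $W$ be an extension of $V[s]$ by $\QQ(s)$. The infinite product in $\QQ(s)$ adds no $s(0)$-sequences of ordinals, and it collapses $2^{s(0)}<s(1)$ to $s(0)^+$. The remaining factor has size $s(0)$ and makes $s(0)$ countable. So $W$ satisfies CH, and $\omega_1^W=(s(0)^+)^V$.

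An extension of $W$ by $\Col(\omega,\omega_1)$ is therefore an extension of $V[s]$ by $\QQ(s)\times\Col(\omega,s(0)^+)$. In $V[s]$, the factor
\[
\Col(\omega,s(0))\times\Col(s(0)^+,s(1))\times\Col(\omega,s(0)^+)
\]
has size $s(1)$ and makes $s(1)$ countable. So it is equivalent to $\Col(\omega,s(1))$, by \cite[Lemma 26.7]{Jech}. Thus $\QQ(s)\times\Col(\omega,s(0)^+)$ is equivalent to $\QQ(s^{(1)})$. It follows that $W$ and its extensions by $\Col(\omega,\omega_1)$ agree on every $\psi_j(n)$.
\end{proof}

Fact \ref{robinson} allows $\PP$ to be defined from ordinals, but Theorem \ref{three} does not. Given finitely many formulas $\psi_j$, the pigeonhole principle gives infinite cardinals $\kappa<\kappa'$ of $L$ such that $\Col(\omega,\kappa)$ and $\Col(\omega,\kappa')$ force the same statements $\psi_j(n)$ over $L$. After forcing with the first, the second adds a dominating real and changes none of these statements. By compactness, the analogue of Theorem \ref{three} for ordinal definable forcings is not provable.

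\section{Open problems}

Theorems \ref{two} and \ref{three} place the following problem between a measurable cardinal and a Woodin cardinal. We do not know where it lies.

\begin{Question}
What is the consistency strength of ``Hechler forcing preserves the theory''?
\end{Question}

By Theorem \ref{four}, a better lower bound must use more about Hechler forcing than its definability, its homogeneity, and the fact that it adds a dominating real.

The proof of Theorem \ref{general} both collapses cardinals and destroys stationary sets. It therefore gives no information about two smaller classes of forcings. The second of these is the class studied in \cite{GM}.

\begin{Question}
Suppose the theory is preserved by every c.c.c.\ forcing whose generic object is a real. Must there be an inner model with a Woodin cardinal? What if the theory is preserved by every $\Col(\omega,\kappa)$?
\end{Question}

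Lastly, we have not settled Question 5.1 of \cite{Robinson} in ZFC. By Theorem \ref{two}, a counterexample must satisfy $\Delta^1_2$-determinacy.

\begin{Question}
Is it consistent, relative to large cardinals, that every proper forcing whose generic object is a subset of $\omega_1$ preserves the theory? Can ``proper'' be omitted?
\end{Question}

\end{document}
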